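\documentclass[12pt]{article}

\usepackage{geometry}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\newenvironment{proofc}{{\noindent \textit{Proof of Claim.}}}{\hfill $\Box$\bigskip}

\begin{document}

\title{A Short Proof of a Theorem on\\ Non-monochromatic Triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Colour the edges of a simple graph red and blue. DeVos, McDonald and Montejano proved that if the edges of each colour outnumber the non-adjacent pairs of vertices, then some triangle uses both colours. They also determined the extremal graphs. We give a short proof of both results by counting edges around one vertex of maximum degree. The same approach proves their conjecture for any number of colours.
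\end{abstract}

\section{Introduction}

The graphs in this note are finite and simple. Our subject is a coloured relative of the following classical bound.

\begin{theorem}[Mantel \cite{Ma}]
A triangle-free graph on $n$ vertices has at most $\frac14 n^2$ edges.
\end{theorem}

A graph $G=(V,E)$ is \emph{$k$-edge-coloured} when its edges are divided into $k$ disjoint, possibly empty, colour classes $E_1,\ldots,E_k$. A subgraph is \emph{monochromatic} if its edges all lie in one class, and \emph{non-monochromatic} if not. For $k=2$ we name the classes $R$ (red) and $B$ (blue). Isomorphisms of coloured graphs are allowed to permute the colours.

DeVos, McDonald and Montejano found a sharp condition that forces a non-monochromatic triangle. M\"uyesser and Tait \cite{MT} later studied the corresponding density question for longer cycles and larger cliques.

\begin{theorem}[DeVos, McDonald and Montejano \cite{DMM}]\label{main1}
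Every 2-edge-coloured graph $G=(V,E)$ with $|E|+\min\{|R|,|B|\}>\binom{|V|}{2}$ has a non-monochromatic triangle.
\end{theorem}

In particular, it is enough for each colour to appear on more than a third of all pairs of vertices.

The extremal graphs were also found in \cite{DMM}. To describe them, take disjoint sets $X_0,X_1,X_2$ with $|X_1|=|X_2|=m\ge1$. Make $X_1$ a red clique and join it completely to $X_0$ in red. Make $X_2$ a blue clique and join it completely to $X_0$ in blue. The resulting graph is called $H_m$ when $|X_0|=m$, and $H_m^+$ when $|X_0|=m+1$. In both graphs each colour class has $\binom m2+m|X_0|$ edges, which equals the number $m^2+\binom{|X_0|}{2}$ of non-adjacent pairs. So $|E|+\min\{|R|,|B|\}=\binom{|V|}{2}$, although all triangles are monochromatic. The only other such graphs are the monochromatic cliques and the 4-cycle with alternating colours.

The proof in \cite{DMM}, which is the only earlier one we know, considers a minimum counterexample. It excludes alternating 4-cycles, analyses the edges between two disjoint red--blue paths, takes a maximum packing of such paths, and applies a lemma on large components to the remaining vertices.

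Our proof needs no induction, packing or auxiliary lemma. We fix a vertex of maximum degree and ask whether its larger monochromatic neighbourhood contains a large independent set. If it does, then the graph has few edges. If it does not, then the other colour has few edges. Each alternative is a single count, and the extremal graphs are read off from the cases of equality.

Summing degrees over the non-neighbours of a vertex of maximum degree is a standard device. It comes from Erd\H{o}s's proof of Tur\'an's theorem \cite{Er}, and our inequality (\ref{degrees}) appears in the same form in F\"uredi's stability argument \cite{Fu}. Our first count follows Bondy's proof \cite{Bo} that in a dense graph such a vertex has a dense neighbourhood. The observation that the blue neighbours of a vertex within a red subgraph are independent is also used in \cite{DMM}.

The same starting point works for more colours. In Section \ref{more}, on which the proof of Theorem \ref{main1} does not depend, we establish the two statements below. They are Conjectures 1.4 and 1.5 in the arXiv version of \cite{DMM}, where examples show that they are asymptotically sharp.

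\begin{theorem}\label{many}
Every $k$-edge-coloured graph $G=(V,E)$ with $2|E|-\max_i|E_i|>\frac12|V|^2$ has a non-monochromatic triangle.
\end{theorem}

\begin{corollary}\label{manycor}
Every $k$-edge-coloured graph $G=(V,E)$ with $\min_i|E_i|>\frac{1}{4k-2}|V|^2$ has a non-monochromatic triangle.
\end{corollary}

\section{The Proof}

For disjoint vertex sets $S$ and $T$, we write $e(S)$ for the number of edges inside $S$ and $e(S,T)$ for the number between $S$ and $T$. A subscript $B$ restricts the count to blue edges. We put $\binom t2=\frac12t(t-1)$ for every integer $t$, including negative ones. This number is never negative, and it is zero exactly when $t\in\{0,1\}$.

Here is the full result of \cite{DMM}. It contains Theorem \ref{main1}, since the graphs in the last three outcomes satisfy the hypothesis with equality.

\begin{theorem}\label{main2}
For every 2-edge-coloured graph $G=(V,E)$ with $|E|+\min\{|R|,|B|\}\ge\binom{|V|}{2}$, at least one of these outcomes occurs:
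\begin{enumerate}
\item some triangle of $G$ is non-monochromatic;
\item $G$ is complete and monochromatic;
\item $G$ is a 4-cycle whose colours alternate;
\item $G\cong H_m$ or $G\cong H_m^+$ for some $m\ge1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume that all triangles are monochromatic, and let $n=|V|$. We may assume $E\ne\emptyset$, since otherwise $n\le1$. As $\min\{|R|,|B|\}\le\frac12|E|$, the hypothesis gives
\begin{equation}\label{dense}
3|E|\ge n(n-1).
\end{equation}

Choose a vertex $v$ of maximum degree, if possible one whose incident edges all have the same colour. Let $X$ and $Y$ be its sets of red and blue neighbours. Put $A=X\cup Y$ and $Z=V\setminus A$, so that $v\in Z$. Let $x,y,z$ be the sizes of $X,Y,Z$, and name the colours so that $x\ge y$.

The triangles through $v$ are monochromatic, so the edges inside $X$ are red, the edges inside $Y$ are blue, and no edge joins $X$ to $Y$. Let $\alpha\ge1$ be the size of a largest independent subset of $X$. Then
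\begin{equation}\label{inside}
e(A)=e(X)+e(Y),\qquad e(X)\le\tbinom x2-\tbinom\alpha2,\qquad e(Y)\le\tbinom y2 .
\end{equation}
Since $v$ has maximum degree, we also have
\begin{equation}\label{degrees}
e(A,Z)+2e(Z)=\sum_{w\in Z}\deg(w)\le z|A|.
\end{equation}
The next two claims complete the proof.

\begin{claim}
If $\alpha>x-y$, then the third or fourth outcome occurs.
\end{claim}

\begin{proofc}
By (\ref{inside}) we have $e(A)\le\binom x2-\binom{x-y+1}{2}+\binom y2=xy-x$. Adding (\ref{degrees}) gives $|E|+e(Z)\le xy+yz+zx-x$. Since $n=x+y+z$, it follows that
\[
n(n-1)-3|E|\ \ge\ \tbinom{y-x}{2}+\tbinom{z-x}{2}+\tbinom{z-y}{2}+(x-y)+3e(Z).
\]
The left side is at most zero by (\ref{dense}), and no term on the right is negative. So all these terms vanish and all our estimates are equalities. This means that $x=y=m$ and $z\in\{m,m+1\}$ for some $m\geq 1$, that $X$ and $Y$ are cliques, and that $Z$ is independent and completely joined to $A$.

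If $m\ge2$, then each edge from $Z$ to $X$ lies in a triangle with an edge inside $X$, so it is red. Likewise each edge from $Z$ to $Y$ is blue, and $G$ is $H_m$ or $H_m^+$. If $m=1$, then $G$ is $H_1$ or a 4-cycle. By the hypothesis such a 4-cycle has two edges of each colour, so either its colours alternate or it is $H_1^+$.
\end{proofc}

\begin{claim}
If $\alpha\le x-y$, then the second or fourth outcome occurs.
\end{claim}

\begin{proofc}
Put $s=y+\alpha\le x$ and $W=Z\setminus\{v\}$. For $w\in W$, let $I_w$ be the set of blue neighbours of $w$ in $X$. This set is independent, because the edges inside $X$ are red. So $w$ has at most $s$ blue neighbours in $A$, while $v$ has $s-\alpha$. Hence $e_B(A,Z)\le zs-\alpha$. Together with (\ref{inside}) and (\ref{degrees}), this gives
\begin{align*}
|E|+|B|&=e(X)+2e(Y)+\big(e(A,Z)+e(Z)+e_B(Z)\big)+e_B(A,Z)\\
&\le\tbinom x2-\tbinom\alpha2+2\tbinom y2+z(x+y)+zs-\alpha .
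\end{align*}
Subtracting from $\binom n2=\binom x2+\binom y2+\binom z2+xy+z(x+y)$, we obtain
\[
\tbinom n2-|E|-|B|\ \ge\ \tbinom z2-zs+\tbinom{\alpha+1}{2}-\tbinom y2+xy\ =\ \tbinom{z-s}{2}+y(x-s).
\]
The left side is at most zero by the hypothesis, so once again all our estimates are equalities. In particular:
\begin{enumerate}[label=(\alph*)]
\item $y+\alpha\le z$;
\item $X$ contains exactly $\binom\alpha2$ non-adjacent pairs, and all edges inside $Z$ are blue;
\item every $w\in W$ has degree $x+y$, is joined in blue to all of $Y$, and has $|I_w|=\alpha$.
\end{enumerate}

If $W=\emptyset$, then (a) gives $y=0$ and $\alpha=1$, so $G$ is a red clique. Otherwise let $m=|W|=z-1$ and take any $w\in W$. By (b) and (c), the non-adjacent pairs in $X$ are precisely the pairs in $I_w$. Thus every vertex of $X\setminus I_w$ has a red edge to $I_w$, and so cannot be adjacent to $w$. It follows that $w$ is a vertex of maximum degree with only blue edges, and our choice of $v$ forces $y=0$.

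Now (a) gives $x=\deg(w)\le\alpha+(m-1)\le2m$. On the other hand, (\ref{dense}) shows that the maximum degree $x$ is at least $\frac23(n-1)=\frac23(x+m)$, so $x\ge2m$. Therefore $x=2m$, $\alpha=m+1$, and $W$ is a clique. As $\alpha\ge2$, the set $I_w$ is the union of the non-adjacent pairs in $X$, so it is the same set $I$ for all $w\in W$. Thus $G$ is $H_m^+$, with $X_0=I$, $X_1=\{v\}\cup(X\setminus I)$ and $X_2=W$.
\end{proofc}
\end{proof}

\section{More Colours}\label{more}

With more colours we again count around a vertex of maximum degree, but we select the distinguished colour by averaging.

\begin{proof}[Proof of Theorem \ref{many}]
Suppose that all triangles of $G$ are monochromatic. Let $v$ be a vertex of maximum degree, with neighbourhood $A$. Put $Z=V\setminus A$ and $z=|Z|$, so that (\ref{degrees}) holds. Let $X_i$ consist of the vertices joined to $v$ in colour $i$, and put $x_i=|X_i|$. Every edge inside $A$ lies inside some $X_i$ and has colour $i$.

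For $w\in Z$, let $d_i(w)$ be the number of neighbours of $w$ in $X_i$. Let $T_i(w)$ be the set of those joined to $w$ in a colour other than $i$, and put $t_i(w)=|T_i(w)|$ and $u_i(w)=x_i-t_i(w)$. Number the colours so that $\sum_{w\in Z}u_i(w)$ is largest for $i=1$. Finally, let $b(w)$ count the edges from $w$ to $A$ that are not in $E_1$, and put $F=e(X_1)+2\sum_{j\ge2}e(X_j)$.

\begin{claim}\label{point}
Every $w\in Z$ satisfies $2F+b(w)^2\le|A|^2+2\sum_{j\ge2}x_j\big(u_j(w)-u_1(w)\big)$.
\end{claim}

\begin{proofc}
We omit $w$ from the notation. No edge joins a vertex of $T_i$ to a neighbour of $w$ in $X_i$, since it would complete a non-monochromatic triangle. In particular $T_1$ is independent, so
\begin{equation}\label{first}
2e(X_1)\le x_1^2-t_1^2 .
\end{equation}
For $j\ge2$, the same observation gives $e(X_j)\le\frac12u_j^2+t_j(x_j-d_j)$. Since $t_j\le d_j\le x_j$ and $x_j-d_j\le u_j$, we get
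\begin{equation}\label{second}
4e(X_j)\le2u_j^2+2t_ju_j+2d_j(x_j-d_j)\le2u_jx_j+x_j^2-d_j^2 .
\end{equation}
Put $y=\sum_{j\ge2}x_j$. Square the inequality $b\le t_1+\sum_{j\ge2}d_j$, and use $d_j\le x_j$ in the cross terms, to obtain
\begin{equation}\label{third}
b^2\le t_1^2+2t_1y+y^2-\sum_{j\ge2}(x_j^2-d_j^2).
\end{equation}
Adding (\ref{first}), (\ref{third}) and all instances of (\ref{second}) gives $2F+b^2\le x_1^2+2t_1y+y^2+2\sum_{j\ge2}u_jx_j$. This is the claim, as $t_1=x_1-u_1$ and $|A|=x_1+y$.
\end{proofc}

Substitute $b(w)^2\ge2z\,b(w)-z^2$ into Claim \ref{point} and average over $w\in Z$. By the choice of colour 1, the sum on the right has average at most zero. So $F+\sum_{w\in Z}b(w)\le\frac12(|A|^2+z^2)$, and with (\ref{degrees}) we conclude that
\[
2|E|-|E_1|\le F+\sum_{w\in Z}b(w)+e(A,Z)+2e(Z)\le\tfrac12(|A|^2+z^2)+z|A|=\tfrac12|V|^2 .
\]
This contradicts the hypothesis.
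\end{proof}

Corollary \ref{manycor} follows because $2|E|-\max_i|E_i|\ge(2k-1)\min_i|E_i|$.

\end{document}
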